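# Hard-Rod Statistics and the Correlation Hole in Sparse Non-Hermitian Random Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on one-dimensional non-Hermitian random matrices suggests that the hole in the eigenvalue pair correlation shrinks exponentially with the ratio of system size to localization length. We prove an exact form of this law for tridiagonal matrices with real, continuously distributed disorder. In a disc of radius $e^{-aN}$, the correlation functions of every order converge to those of a gas of hard rods of length $aN/\gamma$, where $\gamma$ is the Lyapunov exponent. On a ring, a directional bias $g$ adds a sharp cutoff, which for pairs occurs at radius $e^{-(\gamma-|g|)N/2}$. For open chains we also find the decay of the pair correlation inside the hole. It is governed by the generalized Lyapunov exponent, and its effective repulsion exponent rises from zero to the Ginibre value two.

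## I. Introduction

Level repulsion is the usual spectral signature of extended states. Eigenvalues of a dense random matrix avoid each other on the scale of their mean spacing, whereas modes localized in distant parts of a network are nearly independent. In a finite network, however, even localized modes overlap. Some repulsion must survive at very short distances, and its range should measure the localization length. This paper computes that repulsion for one-dimensional networks with random excitatory and inhibitory couplings.

### A. Repulsion among localized states

Zhang and Nelson [1] studied pair correlations numerically in the sign-indefinite hopping models of Refs. [2,3]. For the random sign model they fitted the pair correlation to $1-\exp[-(r/r_{\rm corr})^\alpha]$ and found

$$r_{\rm corr}\propto \exp(-c_2N/l_{\rm loc}),\qquad c_2\approx0.196, \tag{1}$$

where $l_{\rm loc}$ is the participation length. They conjectured that repulsion and delocalization occur together, and asked for a mathematical account of the relation.

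Rigorous work has concentrated on the scale of the mean spacing. There, Poisson statistics are known for Hermitian Anderson models [4], including the Bernoulli chain [5]. Han [6] recently proved Poisson statistics, Ginibre statistics and their crossover for non-Hermitian Gaussian block band matrices. For the Hatano–Nelson ring [7] with a real potential, eigenvalues remain real below the critical bias [8] and are regularly spaced above it [9]. A Poisson limit shows only that the hole is smaller than the mean spacing, so these results do not determine its size or shape.

The mechanism behind our results is Mott's hybridization of distant states [10]. In the physics of Hermitian insulators it yields a level repulsion that is logarithmic in the spacing [11,12]. Rigorous Hermitian estimates show that close eigenvalues have distant localization centers [13]. We obtain sharp asymptotics for complex eigenvalues, for clusters of any size, and with directional bias.

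### B. Random matrix models

We consider the model of Ref. [1],

$$\mathbf M=\sum_{j=1}^N\Big[s_j^+e^{g}|j+1\rangle\langle j|+s_j^-e^{-g}|j\rangle\langle j+1|+\epsilon d_j|j\rangle\langle j|\Big].$$

On a *ring*, $|N+1\rangle=|1\rangle$. On an *open chain*, the hopping terms with $j=N$ are omitted. All variables are real, bounded and independent. The $s_j^\pm$ share a law supported away from zero, and the $d_j$ share another law. We assume one of the following.

* **(H)** $\epsilon=0$, and the hopping law has a bounded density.
* **(D)** $\epsilon>0$, and the law of $d_j$ has a bounded density.

The double-box law of Ref. [1] is uniform on $\pm[1-u,1+u]$. For $\epsilon=0$ it satisfies (H) whenever $0<u<1$. Case (D) allows pure random sign hopping.

Fix $z\in\mathbb C$ off the real and imaginary axes. With $b_j=s^+_{j-1}s^-_{j-1}$ (indices modulo $N$), define

$$T_j(\zeta)=\frac1{\sqrt{b_j}}\begin{pmatrix}\zeta-\epsilon d_j&-b_j\\1&0\end{pmatrix}\in SL_2(\mathbb C).$$

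The ordinary and generalized Lyapunov exponents at $\zeta=z$ are

$$\gamma=\lim\frac1N\mathbb E\log\|T_N\cdots T_1\|,\qquad \Lambda(q)=\lim\frac1N\log\mathbb E\|T_N\cdots T_1\|^q\quad(q\ge0).$$

Lemma 4 below and Furstenberg's theorem [14] give $\gamma>0$. The localization length is $1/\gamma$.

### C. Summary of main results

Fix $a>0$ and put $r=e^{-aN}$. Let $n$ be the number of eigenvalues, with multiplicity, in the disc $|\zeta-z|<r$.

**Theorem 1.** *There is a number $\rho\in[0,\infty)$, depending only on $z$ and the laws of $s_j^\pm$ and $\epsilon d_j$, such that for every $k\ge1$*

$$\lim_{N\to\infty}\frac{\mathbb E[n(n-1)\cdots(n-k+1)]}{(\pi r^2N)^k}=\rho^kR_k(a).$$

*For the open chain,*

$$R_k(a)=\Big(1-\frac{(k-1)a}{\gamma}\Big)_+^{k}. \tag{2}$$

*For the ring with $|g|<\gamma$,*

$$R_k(a)=\begin{cases}(1-ka/\gamma)^{k-1},&ka<\gamma-|g|,\\ 0,&ka>\gamma-|g|\ \text{ and }\ k\ge2.\end{cases} \tag{3}$$

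The case $k=1$ identifies $\rho$ as the local density of states. Thus, when $\rho>0$, $R_k$ is the normalized $k$-point function averaged over the disc. Apart from the cutoff due to $g$, Eqs. (2) and (3) are the free volumes of a Tonks gas [15] of $k$ rods of length $aN/\gamma$.

The pair correlation $R_2$ crosses a level $\theta\in(0,1)$ at radius $e^{-a_\theta N}$, where

$$a_\theta=\gamma(1-\sqrt\theta)\quad\text{(chain)},\qquad a_\theta=\tfrac12\min\{\gamma(1-\theta),\,\gamma-|g|\}\quad\text{(ring)}. \tag{4}$$

This is the law (1) with exact constants.

**Theorem 2.** *For the open chain, if $\rho>0$, then*

$$\lim_{N\to\infty}\frac1N\log\frac{\mathbb E[n(n-1)]}{(\pi r^2N\rho)^2}=-J(a),\qquad J(a)=\max_{0\le q\le2}\,[qa-\Lambda(q)].$$

The function $J$ is convex. Jensen's inequality and Eq. (7) below give $q\gamma\le\Lambda(q)\le q\gamma+Cq^2$, so $J$ vanishes exactly for $a\le\gamma$. Its slope is the effective exponent $\alpha$ in a power law $r^\alpha$. For large $a$ the slope equals 2, and the pair correlation is $r^2e^{N\Lambda(2)+o(N)}$.

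**Proposition 3.** *For $\epsilon=0$ and double-box hopping with $0<u<1$, we have $\rho>0$ at every off-axis $z$ with $|z|<\sqrt2$ and $|\operatorname{Re}z^2|<2u(2-u)$.*

Section II gives a first bound on eigenvalue clusters. Section III proves Theorem 1, and Sec. IV proves Theorem 2. The appendices prove a smoothing lemma and Proposition 3.

## II. Eigenvalue correlations and transfer matrices

### A. Blocks of transfer matrices

Constants $c,C>0$ may depend on $z,a,g,k$ and the laws of the entries. Put $\sigma=\zeta-z$. Up to a nonzero constant factor, $\det(\zeta-\mathbf M)$ equals

$$P(\sigma)=\operatorname{Tr}[B\,T_N\cdots T_1]-\tau=\sum_mc_m\sigma^m. \tag{5}$$

For the chain, $B=e_1e_1^T$ and $\tau=0$. For the ring, $B=I$ and $\tau=\kappa+\kappa^{-1}$, where $\kappa=e^{gN}\prod_j\kappa_j$ and $\kappa_j=s^+_{j-1}/\sqrt{b_j}$. Note that $\mathbb E\log|\kappa_j|=0$.

Although the entries are real, a product of enough transfer matrices is spread out in all complex directions.

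**Lemma 4.** *For every $k$ there is a $K$ with the following property. Write*

$$T_K\cdots T_1=G\exp(\sigma X^{(1)}+\dots+\sigma^kX^{(k)})+O(\sigma^{k+1}),$$

*with $G\in SL_2(\mathbb C)$ and $X^{(j)}$ traceless. Then the joint law of $G,X^{(1)},\dots,X^{(k)}$ and $\kappa_1\cdots\kappa_K$ is bounded by a constant times a product measure. Its factors are Haar measure on a compact set, Lebesgue measures on balls, and a probability measure. Moreover, $(G,X^{(1)})$ has a continuous density of compact support.*

The proof is in Appendix A. We group the sites into such *blocks* $G_x(\sigma)$, $1\le x\le N/K$, and write $G_x=G_x(0)$. If $K\nmid N$, the last block absorbs the remainder, which affects no estimate. Upper bounds that integrate over $m$ blocks are computed with the product measure, at a cost $C^m$.

We use the standard sublevel inequality [16]. For polynomials $Q$ of bounded degree on a fixed bounded domain, the set $\{|Q|\le\eta\|Q\|\}$ has measure at most $C\eta^c$. Here $\|Q\|$ is the largest modulus of a coefficient.

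Write $A^\circ$ for the traceless part of a matrix $A$.

**Lemma 5.** *For $A\ne0$ and $\tau\in\mathbb C$, the matrices $G$ in a fixed compact subset of $SL_2(\mathbb C)$ that satisfy*

$$|\operatorname{Tr}(AG)-\tau|\le\delta\|A\|,\qquad\|(AG)^\circ\|\le\eta\|A\|$$

*have Haar measure at most $C\delta^2\min(1,\eta)^2$.*

*Proof.* Take $\|A\|=1$. The gradient of $G\mapsto\operatorname{Tr}(AG)$ is comparable to $\|(AG)^\circ\|$. If this is of small order $\eta'$, then $G$ is within $C\eta'$ of one of the points $\pm\sqrt{\det A}\,A^{-1}$. The level sets are algebraic, of bounded degree and real dimension four, so their area in this region is $O(\eta'^4)$. The same area bound holds when $\eta'$ is of order one. By the coarea formula the region contributes $O(\delta^2\eta'^2)$. Sum over dyadic $\eta'\le C\min(1,\eta)$. ∎

Applying the lemma to leading singular vectors gives, for nonzero $A,A'$,

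$$\mathbb P\big(\|AG_xA'\|\le\delta\|A\|\|A'\|\big)\le C\delta^2. \tag{6}$$

Hence $\mathbb E\log\|AG_xA'\|=\log\|A\|+\log\|A'\|+O(1)$. For a product $W$ of $d$ blocks, $\mathbb E\log\|W\|$ is therefore additive up to $O(1)$, and the Doob martingale of $\log\|W\|$ has bounded increments. Azuma's inequality gives

$$\mathbb P\big(\big|\log\|W\|-K\gamma d\big|>C+t\big)\le Ce^{-ct^2/d}. \tag{7}$$

The same argument applies to $We_1$ and $e_1^TW$, and hence to products containing $B$.

### B. A first bound on clusters

Read the trace in Eq. (5) as a cyclic word in the blocks and $B$. Removing a set of blocks $S=\{x_1<\dots<x_m\}$, called *cuts*, leaves $m$ *segments*. Let $W_i$ be the product at $\sigma=0$ along the segment following $x_i$, so that $W_m$ contains $B$. Define

$$\Pi(S)=\prod_i\|W_i\|,\qquad \Pi_m=\max_{|S|=\min(m,N/K)}\Pi(S).$$

Adding a cut decreases $\Pi$ by at most a constant factor. Expanding every block in $\sigma$ therefore gives $|c_m|\le(CN)^m\Pi_m$ for $m\ge1$.

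Let $\mathbb P_S$ denote probability conditioned on the blocks outside $S$. We claim that

$$\mathbb P_S\big(|c_0|\le\delta\,\Pi(S)\big)\le(CN)^m\delta^{2-1/N}. \tag{8}$$

Write $c_0=\operatorname{Tr}(AG_{x_1})-\tau$, and build $A$ by multiplying its segments one at a time. Then $|c_0|/\Pi(S)$ is a product of $m$ ratios. By Eq. (6) and Lemma 5, each is below $\delta$ with probability at most $C\delta^2$, conditionally on the preceding ones. Each thus has a conditional negative moment of order $2-1/N$ bounded by $CN$, and Markov's inequality proves the claim.

Lemma 5 supplies an extra factor $\eta^2$ in Eq. (8) if we also require $\|(AG_{x_1})^\circ\|\le\eta\|A\|$. By cyclicity, any cut can play the role of $x_1$.

Next, if a holomorphic function $\sum c_m\sigma^m$ has at least $k$ zeros in $|\sigma|<r$, then

$$\max_{j<k}|c_j|r^j\le C\sum_{m\ge k}|c_m|(2r)^m. \tag{9}$$

Indeed, its part of degree below $k$ interpolates minus the remainder at $k$ zeros. Equation (9) follows from Hermite's integral formula on $|\sigma|=2r$.

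Thus $n\ge k$ implies $\max_{j<k}|c_j|r^j\le(CNr)^m\Pi_m$ for some $m\ge k$. Since $r^{-1/N}=e^a$, Eq. (8) bounds the total probability of the cases $m>k$ by $N^Cr^{2k+2}$. It also gives $\mathbb P(n\ge k)\le N^Cr^{2k}$ for every $k$. Consequently,

$$\mathbb E[n(n-1)\cdots(n-k+1)]=k!\,\mathbb P(n\ge k)+O(N^Cr^{2k+2}). \tag{10}$$

Let $S^*$ be the $k$-set maximizing $\Pi$, with ties broken by a fixed rule. Outside an event of probability $N^Cr^{2k+2}$, the event $\{n\ge k,\ S^*=S\}$ implies

$$\mathcal E_S:\qquad |c_j|\le(CN)^kr^{k-j}\,\Pi(S)\quad(0\le j<k). \tag{11}$$

The condition on $c_0$ alone has $\mathbb P_S$-probability at most $N^Cr^{2k}$.

## III. Eigenvalue repulsion and the localization length

We now prove Theorem 1. Put $h=e^{(\log N)^2}$ and $\ell=\lceil(\log N)^5\rceil$. An event depending on a $k$-set $S$ is *negligible* if its probability is at most $h^{-c}r^{2k}$, uniformly in $S$. There are at most $N^k$ such sets, so negligible events may be discarded.

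Call the blocks outside $S$ *good* if the following hold.

* Every subproduct $W$ of a segment, containing $d$ blocks, satisfies $|\log\|W\|-K\gamma d|\le\sqrt{d+1}\,(\log N)^2$.
* Every such subproduct, written as $W''G_xW'$, has norm at least $h^{-1}\|W''\|\|W'\|$.
* The sum of $\log|\kappa_j|$ outside $S$ is at most $N^{2/3}$ in modulus.

By Eqs. (6) and (7) and Hoeffding's inequality, this fails with probability at most $h^{-1}$. Its failure on $\mathcal E_S$ is therefore negligible, and we assume goodness from now on.

### A. Resonances at the cuts

Take singular value decompositions $W_i=L_iU_iD_iV_i$, with

$$U_i,V_i\in SU(2),\qquad L_i=\|W_i\|,\qquad D_i=\operatorname{diag}(1,t_i^2).$$

Here $t_i=1/L_i$, except that $t_k=0$ for the open chain. With $U_0=U_k$, write

$$F_i=V_iG_{x_i}U_{i-1}=\begin{pmatrix}\alpha_i&y_i\\(\alpha_iw_i-1)/y_i&w_i\end{pmatrix}.$$

Then

$$\frac{c_0}{\Pi(S)}=\operatorname{Tr}(D_kF_k\cdots D_1F_1)-\frac{\tau}{\Pi(S)}. \tag{12}$$

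When $\alpha_i$ is small, $|y_i|$ is bounded above and below. In the coordinates $(\alpha_i,y_i,w_i)$, Haar measure has density proportional to $|y_i|^{-2}$.

**Lemma 6.** *In every case covered by Theorem 1, outside a negligible event, $\mathcal E_S$ implies*

$$|\alpha_i|\le h^3r,\qquad t_i\le h^Cr,\qquad|\tau|/\Pi(S)\le h^Cr^k. \tag{13}$$

*Proof.* For $k=1$, both $t_1$ and $|\tau|/\Pi(S)$ are at most $re^{-cN}$, by goodness and the assumption $a<\gamma-|g|$ on the ring. The claim follows from Eq. (12).

Let $k\ge2$ and $S'=S\setminus\{x_i\}$. Regard $c_{k-1}$ as a polynomial in the matrices $X^{(1)}_x$, $x\in S'$, with all other variables fixed. Its multilinear part is $\operatorname{Tr}\prod_{x\in S'}(A_xG_xX_x^{(1)})$, where the $A_x$ are the segments of $S'$.

If $|S'|\ge2$, or if the chain is open, this form has norm at least $c\Pi(S')$. To see this, note that any nonzero $A,A'$ admit a nilpotent $X$ of norm one with $\|AXA'\|\ge c\|A\|\|A'\|$. Choose all but one of the $X^{(1)}_x$ in this way. The remaining product $Z$ has rank one, and so $\|Z^\circ\|\ge\|Z\|/2$.

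For the ring with $k=2$, the norm of the form is comparable to $\|(A_xG_x)^\circ\|$. By the refinement of Eq. (8), this is at least $h^{-1}\Pi(S')$ outside a negligible part of $\mathcal E_S$.

The coefficient $c_0$ does not involve the $X^{(j)}$. Equation (8) and the sublevel inequality therefore give $|c_{k-1}|\ge ch^{-2}\Pi(S')$ outside a negligible part of $\mathcal E_S$. Since $\Pi(S')\ge|\alpha_i|\Pi(S)$, Eq. (11) yields $|\alpha_i|\le h^3r$.

Now view Eq. (12) as a Laurent polynomial in the variables $\alpha_j/(h^3r)$, $y_j$ and $w_j$. Its constant term is $-\tau/\Pi(S)$. It also contains the term

$$-t_i^2\,\frac{y_{i+1}}{y_i}\prod_{j\ne i,i+1}\alpha_j .$$

No other term contributes to this monomial. In a monomial without any $w_j$, the powers of the $y_j$ determine which $D_j$ supplied their second entry.

If either remaining bound in Eq. (13) fails with exponent $C_1$, some coefficient is at least $h^{C_1}r^k$. The sublevel inequality then bounds the probability of the condition on $c_0$ by $C(h^3r)^{2k}(N^kh^{-C_1})^c$. This is negligible for large $C_1$. ∎

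### B. Excluded volume and directional bias

A *gap* of $S$ is the number of blocks in a segment with $t_i\ne0$. By goodness, a gap $d$ has $\log(1/t_i)=K\gamma d+O(N^{2/3})$. Equation (13) therefore excludes every $S$ having a gap with $K\gamma d<aN-N^{3/4}$. This is the hard-rod constraint.

On the ring, $\log\Pi(S)=\gamma N+O(N^{2/3})$. If $g\ne0$, then also $\log|\tau|=|g|N+O(N^{2/3})$, and Eq. (13) excludes every $S$ when $ka>\gamma-|g|$. If $g=0$ and $ka>\gamma$, every $S$ has an excluded gap. This proves the second line of Eq. (3).

For the ring we now assume $ka<\gamma-|g|$, so that $|\tau|/\Pi(S)\le r^ke^{-cN}$.

Call $S$ *regular* if all its gaps satisfy $K\gamma d>aN+N^{3/4}$ and all its cuts are at least $N^{3/4}$ blocks from $B$. Call $S$ *marginal* if it is neither regular nor excluded. Counting subsets of a line or a circle with a minimum gap gives

$$\#\{\text{regular}\}=\frac{(N/K)^k}{k!}R_k(a)+o(N^k),\qquad\#\{\text{marginal}\}=O(N^{k-1/4}). \tag{14}$$

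### C. Decay away from the cuts

At a cut $x=x_i$, set $\psi_0=U_{i-1}e_1$ and $\varphi_0=e_1^TV_i$. Propagate these vectors into the adjacent segments:

$$\psi_j=(G_{x-1}\cdots G_{x-j})^{-1}\psi_0,\qquad\varphi_j=\varphi_0(G_{x+j}\cdots G_{x+1})^{-1}.$$

We stop at the next cut or at the end of an open chain.

If $W_{i-1}=W''G_{x-j}W'$, then $\psi_j=W'V_{i-1}^{-1}e_1/L_{i-1}$. Hence $\|\psi_j\|\le\|W'\|/\|W_{i-1}\|$, and Eqs. (6) and (7) give

$$\mathbb P(\|\psi_j\|>e^{-cj})\le Ce^{-cj}. \tag{15}$$

The same holds for $\varphi_j$. Let $j^-$ and $j^+$ be the last indices at which $\|\psi_j\|$ and $\|\varphi_j\|$ exceed $e^{-cj}$, or zero if there are none. They have exponential tails, and goodness implies $j^\pm<\ell$. Define

$$m_i^-=\max_j\|\psi_{j-1}\|\|\psi_j\|,\qquad m_i^+=\max_j\|\varphi_{j-1}\|\|\varphi_j\|.$$

**Lemma 7.** *Assume goodness, $|\alpha_i|\le h^Cr$ and $t_i\le h^Cr$.*

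*(a) If $S'$ is obtained by moving each cut by at most $\ell$, then*

$$\Pi(S')/\Pi(S)=(1+O(e^{-cN}))\prod_i\lambda_i.$$

*Here $\lambda_i$ equals $1$, $|y_i|\|\psi_{j-1}\|\|\psi_j\|$ or $|y_i|^{-1}\|\varphi_{j-1}\|\|\varphi_j\|$, according as $x_i$ moves by $0$, $-j$ or $+j$.*

*(b) If $S$ is regular and $S'$ is any other $k$-set, then $\Pi(S')\le e^{-c\ell}\Pi(S)$.*

*Proof.* (a) Each new segment has the form $AW_iA'$, where $A$ and $A'$ are products of at most $\ell$ blocks or their inverses. Its norm is $L_i\|AU_ie_1\|\|e_1^TV_iA'\|$, with relative error $O(t_i^2e^{C\ell})$.

A move by $-j$ thus contributes the factor $\|\varphi_0G_x\cdots G_{x-j+1}\|\,\|\psi_j\|$. Up to $O(\alpha_i)$, the row vector $\varphi_0G_x$ is the functional $y_i\det(\psi_0,\cdot)$. Since the blocks preserve determinants, the first norm is $|y_i|\|\psi_{j-1}\|$, up to the stated error. Moves by $+j$ are symmetric.

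(b) Some cut $x=x_i$ has no point of $S'$ within distance $\ell$. Put $A=G_{x+\ell}\cdots G_{x+1}$ and $A'=G_{x-1}\cdots G_{x-\ell}$. The second row of $U_{i-1}^{-1}A'$ has norm $\|\psi_\ell\|$, and the second column of $AV_i^{-1}$ has norm $\|\varphi_\ell\|$. Expanding in the entries of $F_i$ gives $\|AG_xA'\|\le Ce^{-c\ell}\|A\|\|A'\|$. Therefore

$$\Pi(S')\le Ce^{-c\ell}\,\Pi\big(S\cup S'\cup\{x\pm(\ell+1)\}\big)\le Ce^{-c\ell}h^{k+2}\,\Pi(S),$$

where the last step uses goodness. Decrease $c$ to finish. ∎

We also need the dependence on $\sigma$. By goodness, the $m$th Taylor coefficient of $W_i(\sigma)$ has norm at most $(CNh)^mL_i$. Thus $\|W_i(\sigma)-W_i\|\le h^2|\sigma|L_i$ for $|\sigma|\le h^{-2}$. Gaussian elimination gives, for $|\sigma|\le h^{-3}$, the holomorphic factorization

$$W_i(\sigma)=L_i(\sigma)\,U_i\begin{pmatrix}1&0\\p_i(\sigma)&1\end{pmatrix}\begin{pmatrix}1&0\\0&t_i(\sigma)^2\end{pmatrix}\begin{pmatrix}1&\tilde p_i(\sigma)\\0&1\end{pmatrix}V_i. \tag{16}$$

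Here $p_i,\tilde p_i=O(h^2|\sigma|)$. The functions $L_i(\sigma)$ and $t_i(\sigma)^2$ differ from their values at zero by factors $1+O(h^2|\sigma|)$.

Absorb the triangular factors into matrices $F_i(\sigma)$. Then $Q(\sigma)=P(\sigma)/\prod_iL_i(\sigma)$ is the right side of Eq. (12), with every quantity evaluated at $\sigma$. The upper left entry of $F_i(\sigma)$ is

$$\alpha_i+\beta_i\sigma+O\big(h^C(|\alpha_i\sigma|+|\sigma|^2)\big),\qquad\beta_i=y_i(\hat X_{21}+p')-\tilde p'/y_i, \tag{17}$$

where $\hat X=U_{i-1}^{-1}X^{(1)}_{x_i}U_{i-1}$, $p'=p_{i-1}'(0)$ and $\tilde p'=\tilde p_i'(0)$.

Differentiating Eq. (16) gives

$$p'=\sum_{j\ge1}\det\big(\psi_j,X^{(1)}_{x-j}\psi_j\big),$$

and $\tilde p'$ is the analogous series in the $\varphi_j$. In particular,

$$m_i^\pm\le C\quad\Longrightarrow\quad|\beta_i|\le C(1+j^-+j^+). \tag{18}$$

### D. Marginal configurations

Suppose that $S^*=S$, that $n\ge k$, and that Eq. (13) holds. Lemma 7(a) gives $m_i^\pm\le C$, so $|\beta_i|\le C\ell$.

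The coefficient of $\sigma^k$ in $Q$ is $\prod_i\beta_i+O(h^Cr)$. For $m>k$, the coefficient of $\sigma^m$ is $O(h^{3m})$. Equation (9) therefore gives $|Q(0)|\le C\ell^kr^k$.

For fixed $y_i$ and $w_i$, the function $Q(0)$ is affine in each $\alpha_i$, and the coefficient of $\prod_i\alpha_i$ is one. For any such polynomial on the unit polydisc, integration over one variable at a time gives

$$\int|Q(0)|^{-q}\le\big(C/(2-q)\big)^k\qquad(0<q<2).$$

Apply this after rescaling by $h^3r$, with $q=2-1/\log h$. The resulting probability is at most $(\log N)^Cr^{2k}$. By Eq. (14), the marginal sets contribute $o(N^kr^{2k})$ in total.

### E. Regular configurations

For regular $S$ we have $t_i\le re^{-N^{3/4}/2}$. When all $|\alpha_i|\le h^Cr$, Eqs. (12) and (17) give, on $|\sigma|=r$,

$$Q(\sigma)=\prod_i(\alpha_i+\beta_i\sigma)+O\big(h^Cr^ke^{-N^{3/4}}\big).$$

Indeed, each factor $t_i^2$ in the trace replaces at most two factors of size $h^Cr$.

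Within this range of the $\alpha_i$, discard the configurations in which, for some $i$, one of

$$|\alpha_i|/r-|\beta_i|,\qquad m_i^-|y_i|-1,\qquad m_i^+/|y_i|-1$$

has modulus below $e^{-\sqrt N}$. These conditions confine $\alpha_i$ or $y_i$ to a thin annulus, so they are negligible. On what remains, Rouché's theorem gives $n=\#\{i:|\alpha_i|<r|\beta_i|\}$. Lemma 7 shows that $S^*=S$ exactly when $m_i^+<|y_i|<1/m_i^-$ for every $i$.

Up to the discarded events, we have therefore shown that

$$\{n\ge k,\ S^*=S\}=\bigcap_i\mathcal A_i,\qquad\mathcal A_i=\{|\alpha_i|<r|\beta_i|,\ \ m_i^+<|y_i|<1/m_i^-\}.$$

The events $\mathcal A_i$ are independent under $\mathbb P_S$. Let $f_i$ be the density of $(\alpha_i,y_i,w_i,\hat X)$. By Lemma 4 it is uniformly continuous near $\alpha_i=0$, uniformly in the unitary frames. Using Eq. (18), we obtain

$$\mathbb P_S(\mathcal A_i)=\pi r^2\big[\Phi_i+o(1)(1+j^-+j^+)^2\big],$$

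$$\Phi_i=\int|\beta_i|^2\,\mathbf 1_{\{m_i^+<|y|<1/m_i^-\}}\,f_i(0,y,w,\hat X)\,d^2y\,d^2w\,d\hat X. \tag{19}$$

The quantity $\Phi_i$ is continuous in $\psi_0,\varphi_0,p',\tilde p',m_i^\pm$ and does not depend on the phases of the frames. It is bounded by $C(1+j^-+j^+)^2$.

It remains to average over the segments. If $\|\psi_j\|\le e^{-cj}$, then the direction of $\psi_0$ is within $Ce^{-cj}$ of the leading left singular direction of $G_{x-1}\cdots G_{x-j}$. By Eq. (15), it converges in probability, as the segment grows, to a direction $\psi_\infty$ determined by the half-infinite product. The same argument shows that a product of $j$ blocks maps any fixed direction to a law converging to that of $\psi_\infty$, uniformly in the initial direction. Likewise $\varphi_0$ converges to a direction $\varphi_\infty$.

Equation (15) also controls the tails of $p'$, $\tilde p'$ and $m_i^\pm$. Each $\Phi_i$ is thus approximated in probability by a function of boundedly many blocks near $x_i$. Hence $\Phi_1,\dots,\Phi_k$ converge jointly in law to independent copies of a variable $\Phi_\infty$, uniformly over regular $S$. The exponential tails of $j^\pm$ give convergence of all moments and allow us to drop the restriction to good blocks.

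Set $\rho=\mathbb E\Phi_\infty/K$. Then

$$\mathbb P(n\ge k)=(\pi r^2)^k\big[(K\rho)^k\,\#\{\text{regular}\}+o(N^k)\big].$$

Equations (10) and (14) give the limits in Theorem 1. The formula for $\rho$ involves neither $a$, $g$ nor the boundary condition. The case $k=1$ shows that it is also independent of the admissible choice of $K$. ∎

## IV. Inside the correlation hole

We prove Theorem 2. Take $k=2$ on the open chain and write $t=t_1$. Since $n\le N$, it suffices to estimate $\mathbb P(n\ge2)$ to exponential accuracy.

### A. Upper bound

We do not assume goodness here. Equation (12) reads

$$c_0/\Pi(S)=\alpha_1\alpha_2+t^2(F_2)_{12}(F_1)_{21}.$$

If both $|\alpha_i|$ are small, both off-diagonal entries are bounded below. So when $t\ge N^Cr$, the condition on $c_0$ in Eq. (11) forces $\max_i|\alpha_i|\ge ct$.

The coefficient $c_1$ is affine in $X^{(1)}_{x_1}$ and $X^{(1)}_{x_2}$. As in Lemma 6, its gradients are at least $c|\alpha_2|\Pi(S)$ and $c|\alpha_1|\Pi(S)$, respectively. The condition on $c_1$ thus costs a further factor $N^C(r/t)^2$. For every $0\le q\le2$,

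$$\mathbb P_S(\mathcal E_S)\le N^Cr^4\min(1,r^2/t^2)\le N^Cr^{4+q}\|W_1\|^q.$$

Averaging and summing over $S$ gives

$$\mathbb P(n\ge2)\le r^4e^{-NJ(a)+o(N)}+N^Cr^6.$$

The last term is absorbed in the first, because $J(a)\le2a$.

### B. Lower bound

Since $\rho>0$, Eq. (19) shows that a *resonant triple* exists. By this we mean directions $\psi$ and $\varphi$ in the supports of $\psi_\infty$ and $\varphi_\infty$, together with a point $(G,X^{(1)})$ of positive density, such that $\varphi G\psi=0$.

Place the cuts at a large fixed distance from the two ends. Divide $W_1$ into a core and two buffers of bounded length, one next to each cut. Fix a large $m$. In the core, let pieces $Y_1,\dots,Y_\nu$ of $m$ blocks alternate with single blocks, and put $Z=\prod_i\|Y_i\|$.

Condition on pieces with $Z\ge e^{\gamma N/2}$. Applying Eq. (6) successively to the single blocks gives $\|W_1\|\ge c^\nu Z$ with probability at least $2^{-\nu}$. On a disc whose radius depends only on $m$, we always have $\|W_1(\sigma)\|\le C^\nu Z$. By Cauchy's estimate, Eqs. (16) and (17) hold with $h$ replaced by $h=e^{CN/m}$. For large $m$, both $t$ and $r$ are smaller than any power of $1/h$ used below.

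The core is nearly of rank one. By the convergence of directions in Sec. III E, the buffers and the end pieces bring the frames at both cuts close to $\psi$ and $\varphi$ with probability at least $c$. The density $f_i$ is then bounded below on a product of fixed-size discs, the first centered at $\alpha_i=0$. By Eq. (17), we can restrict $(y_i,w_i,\hat X)$ to a set of measure at least $c$ on which $c\le|\beta_i|\le h^C$.

With these variables fixed and $\chi=y_2/y_1$, we have

$$Q(0)=\alpha_1\alpha_2-\chi t^2(1-w_1\alpha_1),$$

$$Q'(0)=\beta_1\alpha_2+\beta_2\alpha_1+O\big(h^C(|\alpha_1\alpha_2|+t^2)\big).$$

Both are polynomials in $\alpha_1,\alpha_2$ with coefficients $O(h^C)$. If $|\alpha_i|\le h^C(t+r)$, the quadratic coefficient of $Q$ is $\beta_1\beta_2+o(1)$. Rouché's theorem then gives $n\ge2$ whenever $|Q(0)|\le cr^2$ and $|Q'(0)|\le cr$.

If $t\le rh^{-C}$, these inequalities hold for all $|\alpha_i|\le rh^{-C}$. Otherwise put $r'=\min(r,t)$. On the curve $Q(0)=0$ we have $\alpha_2=\chi t^2(1-w_1\alpha_1)/\alpha_1$, and

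$$\alpha_1Q'(0)=\beta_2\alpha_1^2+\beta_1\chi t^2+O(h^Ct^2|\alpha_1|).$$

By Rouché's theorem, this has a zero $\alpha_1^*$ with $th^{-C}\le|\alpha_1^*|\le th^C$. Near that zero the curve has slope $O(h^C)$. The two inequalities therefore hold when $\alpha_1$ is within $r'h^{-C}$ of $\alpha_1^*$ and $\alpha_2$ is within $r'^2h^{-C}/t$ of the curve.

In both cases the conditional probability is at least $h^{-C}r^4\min(1,r^2/t^2)$. Averaging gives

$$\mathbb P(n\ge2)\ge e^{-CN/m}\,r^4\,\mathbb E\min(1,r^2Z^2).$$

We removed the restriction on $Z$ because it has probability tending to one and the integrand increases with $Z$.

The variables $\log\|Y_i\|$ are bounded, independent and identically distributed. Cramér's theorem and Varadhan's lemma [17], followed by the minimax theorem, give

$$\lim_{N\to\infty}\frac1N\log\mathbb E\min(1,r^2Z^2)=\min_{0\le q\le2}\Big[\frac{\log\mathbb E\|Y_1\|^q}{K(m+1)}-qa\Big].$$

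Submultiplicativity gives $\log\mathbb E\|Y_1\|^q\ge Km\Lambda(q)$. Letting $m\to\infty$ completes the proof. ∎

## V. Discussion and outlook

### A. Implications for the correlation hole

Localization reduces the range of repulsion without eliminating it, since $R_2(a)<1$ for every $a>0$. Over a range of radii exponentially wide in $N$, the pair correlation is a polynomial in $(\log r)/N$. The stretched exponential fitted in Ref. [1] therefore does not describe this regime.

The definition of $r_{\rm corr}$ in that fit corresponds to $\theta=1-1/e$. With $l_{\rm loc}=1/\gamma$, Eq. (4) gives $c_2\approx0.205$ for the chain and $c_2=1/(2e)\approx0.184$ for the unbiased ring. These bracket the fitted value in Eq. (1). The comparison is only indicative, because the fit used the pure sign model and a different measure of localization length.

On a biased ring, $R_2$ drops from $|g|/\gamma$ to zero at $a=(\gamma-|g|)/2$. This cutoff ceases to be exponentially small exactly at the Hatano–Nelson delocalization threshold $|g|=\gamma$. In this sense repulsion and delocalization are controlled by the same exponent.

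### B. Challenges in mathematics

Our proof needs a continuous component of the disorder, as in (H) or (D). It does not cover the pure sign model with $\epsilon=0$, or eigenvalues on the coordinate axes. We have also kept $z$ fixed, so the crossover $N\gamma(z)=O(1)$ near the origin is not treated. An analogue of Theorem 2 for the ring would have to include the large deviations of $\kappa$.

## Appendix A: Smoothing by real disorder

We prove Lemma 4. Let $\mathbb A=\mathbb C[\sigma]/(\sigma^{k+1})$, and regard $SL_2(\mathbb A)$ as a real Lie group. It is connected and its Lie algebra is perfect, so it is unimodular.

Split the variables of a site into a free variable $\theta$ and frozen data $\omega$.

* In case (D), take $\theta=\epsilon d$ and $\omega=(s^+,s^-)$.
* In case (H), take $\theta=\sqrt{|b|}$ and $\omega=(s^+/s^-,\operatorname{sign}s^+)$.

In both cases $\omega$ ranges over a compact set and determines $\kappa_j$. The law of $(\theta,\omega)$ is bounded by a constant times the product of Lebesgue measure on an interval and a probability measure. It suffices to bound the density of the product of transfer matrices under these Lebesgue measures, uniformly in the frozen data.

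**Full rank.** We use an accessibility argument of the kind familiar in control theory [18]. Let $E_\pm$ and $E_0=\operatorname{diag}(1,-1)$ be the standard basis of $\mathfrak{sl}_2$. Changing $\theta$ multiplies $T$ on the left by a real exponential of a fixed element $Y$. This element is $E_+$ in case (D) and $E_0-2\zeta E_+$ in case (H).

Number the factors from the left and fix an infinite frozen sequence. Let $\mathfrak u_j$ be the real span of all elements $\operatorname{Ad}(T_j\cdots T_{i-1})Y$ with $i\ge j$, as the free variables vary. Since $\operatorname{Ad}(T_j)\mathfrak u_{j+1}\subset\mathfrak u_j$, the dimensions are nonincreasing. For large $j$ the inclusion is therefore an equality for every $\theta_j$.

Differentiating in $\theta_j$ gives $[Y,\mathfrak u_j]\subset\mathfrak u_j$. Transporting this relation from later indices shows that $\mathfrak u_j$ is a Lie subalgebra. For large $j$ it also contains the images of $Y$ under $\operatorname{Ad}T_{j-1}^{-1}$ and $\operatorname{Ad}(T_{j-2}T_{j-1})^{-1}$.

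In case (D), the first of these images is a real multiple of $E_-$, so $E_\pm,E_0\in\mathfrak u_j$. The algebra also contains

$$b\,\operatorname{Ad}(T_j)E_+=(\zeta-\theta)^2E_+-(\zeta-\theta)E_0-E_-.$$

Separating the eigenspaces of $\operatorname{ad}E_0$ gives $\zeta E_0$. Brackets then give $\zeta^mE_\pm$ and $\zeta^mE_0$ for all $m$. Real polynomials in $\zeta$ exhaust $\mathbb A$, because $z\notin\mathbb R$.

In case (H), the two images are $-E_0$ and $E_0+2\zeta E_-/b$. Together with $Y$ they give $E_0$ and $\zeta E_\pm$. Brackets give $\zeta^{2m}E_0$ and $\zeta^{2m+1}E_\pm$. Real polynomials in $\zeta^2$ exhaust $\mathbb A$, because $z^2\notin\mathbb R$, and $\zeta$ is invertible.

Thus every $\mathfrak u_j$ is the full Lie algebra. The differential of $(\theta_1,\dots,\theta_K)\mapsto T_1\cdots T_K$ has image spanned by the elements $\operatorname{Ad}(T_1\cdots T_{i-1})Y$, $i\le K$. If it is not onto, appending suitable factors increases its rank. It is therefore onto at some point for some $K$. This is an open condition on the frozen data, so compactness gives one $K$ for all frozen sequences.

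**Bounded density.** Some maximal minor of the differential is a Laurent polynomial in the $\theta_j$, of bounded degree, whose norm is uniformly bounded below. By the sublevel inequality, it is below $\eta$ on a set of measure at most $C\eta^c$.

Off that set, fix the variables not used in the minor. Bézout's theorem bounds the number of nondegenerate preimages of a point. By the area formula, the preimage of a set $\Omega$ has measure at most

$$C\eta^c+C\operatorname{Haar}(\Omega)/\eta.$$

Optimizing gives the bound $C\operatorname{Haar}(\Omega)^{c'}$ with $c'>0$. The density is therefore uniformly in $L^p$ for some $p>1$. By Young's inequality, a bounded number of convolutions makes it bounded.

On compact sets, Haar measure is comparable to the product measure in the coordinates $G,X^{(1)},\dots,X^{(k)}$. This proves the first assertion. Doubling $K$ proves the second, since a convolution of two bounded, compactly supported densities is continuous. ∎

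## Appendix B: Positivity of the density

We first show that a resonant triple, as defined in Sec. IV B, implies $\rho>0$. Take $k=1$ and a regular cut $x$ on the open chain. For a large constant $j_0$, the following hold with probability at least $c$: the blocks are good, the frames are close to the triple, and $j^\pm\le j_0$. Given this, we have $|\beta_1|\ge c$ and $|\alpha_1|<cr/2$ with probability at least $c'r^2$.

On this event, Rouché's theorem gives $n\ge1$, and Lemma 7 places $S^*$ within a bounded distance of $x$. The events for different $x$ thus have bounded overlap. Hence $\mathbb P(n\ge1)\ge cNr^2$, and $\rho>0$.

A resonant triple exists whenever the support $\Sigma$ of $\psi_\infty$ is the whole projective line. We verify this under the hypotheses of Proposition 3. The set $\Sigma$ is closed and invariant under the admissible transfer matrices. It has nonempty interior by Lemma 4.

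A two-site product $A$ with hopping products $b,b'$ satisfies

$$(\operatorname{Tr}A)^2=(z^2-b-b')^2/(bb').$$

Choose $b=1+\frac12\operatorname{Re}z^2$ and $b'=-1+\frac12\operatorname{Re}z^2$. By hypothesis, both lie in the interior of the support of the law of $b_j$, and $0<(\operatorname{Tr}A)^2<4$. After a small change preserving $b+b'$, the map $A$ is an irrational rotation in some projective coordinate $\xi$. Thus $\Sigma$ is a union of circles $|\xi|=\text{const}$, possibly with the points $0$ and $\infty$.

Now change $b$ by a small real $\delta$. The imaginary part of $(\operatorname{Tr}A)^2$ changes to first order, and so does the modulus of the multiplier $\mu(\delta)$ of the resulting map $A_\delta$. On any fixed circle, the mean of $\log|A_\delta(\xi)/\xi|$ is $\log|\mu(\delta)|+O(\delta^2)$, which changes sign with $\delta$.

The images of a circle in $\Sigma$, as $\delta$ varies, therefore form a connected set reaching both larger and smaller radii. The set of radii occurring in $\Sigma$ is open, closed and nonempty in $(0,\infty)$. Hence $\Sigma$ is the whole projective line, which proves Proposition 3. ∎
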